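\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\end{trivlist}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\mathrm{err}_h}

\title{Convergence rates of stable finite difference methods for
initial--boundary value problems of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper concerns finite difference schemes whose truncation error is large
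at a fixed number of grid points next to a noncharacteristic boundary. We
determine how many orders a stable scheme gains from this truncation error. The
equation is a linear system of any spatial order $n$, with variable
coefficients, in any number of dimensions. Neither an energy estimate nor a
determinant condition is assumed. Under a condition on the interior stencil
that covers the standard approximations, the only obstruction to a gain is a
square summable steady solution of the frozen boundary closure. If there is
none, at least one order is gained, and a scheme without parasitic waves gains
exactly $n-m$ orders in the worst case, where $m$ is the order of the boundary
conditions. If there is one, a homogeneous constant coefficient scheme gains
only half an order. We also find the exact rate for a given solution, which can
exceed the order of the closure by $n+1/2$, and a formula for the gain of every
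stable homogeneous scalar scheme on the half line.
\end{abstract}

\section{Introduction}
Models of sound, elastic waves, viscous flow and vibrating plates lead to
initial--boundary value problems whose spatial order ranges from one to four.
High order finite differences solve such problems efficiently, but a stable
boundary closure is usually much less accurate than the interior stencil. The
standard example is a summation--by--parts (SBP) operator with a diagonal norm,
combined with simultaneous approximation terms (SAT) \cite{MN,SN14}. Its order
is $2p$ in the interior and $p$ at the boundary.

Suppose that the truncation error is $\bO(h^r)$ in a fixed number of grid lines.
Stability bounds its effect in L$_2$ by $\bO(h^{r+1/2})$, and computations
nearly always give more. Gustafsson \cite{G75,G81} proved by normal mode
analysis that one order is gained for hyperbolic systems when a determinant
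condition holds. Sv\"ard and Nordstr\"om \cite{SN06} extended this approach to a
gain of $n$ orders for equations with $n$ spatial derivatives. For boundary
value problems for ordinary differential equations, Beyn \cite{Beyn} had
obtained the gain $n-m$, where $m$ is the order of the boundary operator.

Wang and Kreiss \cite{WK} showed that the determinant condition fails for many
stable approximations of the wave equation. By solving the boundary systems of
several schemes one at a time, they found gains of $1/2$, $1$ and $2$. Similar
calculations exist for the Schr\"odinger equation \cite{NKG}, and for the
two dimensional wave equation with constant coefficients \cite{WNK}. The most
general result known to us is \cite{SN19}. It gives a gain of $n$ orders for
constant coefficient problems when the scheme is energy stable, nullspace
consistent and nullspace invariant. The sequel \cite{SN21} treats interfaces and
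indicates an extension to several dimensions. The importance of null vectors is
an insight of these two papers. Their conditions are sufficient ones, and they
do not say what the rate of a general stable scheme is.

Here we answer that question for systems of any order, with variable
coefficients and in any dimension. By a \emph{steady boundary mode} we mean a
square summable null vector of the difference operator frozen at a boundary
point. Under a condition on the interior stencil, we prove that
1) a stable scheme without steady boundary modes gains at least one order, and
exactly $n-m$ orders in the worst case if it has no parasitic waves;
2) steady boundary modes on an open part of the boundary destroy the gain of $n$
orders;
3) for a given solution the exact rate follows from a finite recursion, and for
a dual consistent scheme it is the smaller of $r+n+1/2$ and the order of the
truncation error in the weak sense.
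On the half line we remove the condition on the stencil for scalar equations,
and find that fractional gains such as $3/4$ occur.

We do not use boundary systems or the Laplace transform of the error. The
truncation error is instead cancelled by a stationary corrector. Numerical
boundary layer correctors have been used for first order hyperbolic equations in
\cite{CG,BC,BNSTC}. The new point is that stability, together with the absence
of steady boundary modes, makes the corrector equations solvable for every right
hand side, provided that polynomial growth is allowed. The degree of that growth
then determines the rate.

The main theorem is stated and proved in \S\ref{s:main}. The exact rate for a
given solution is derived in \S\ref{s:exact}. General stencils on the half line
are the subject of \S\ref{s:half}, and incompletely parabolic systems of
\S\ref{s:ip}. In \S\ref{s:sbp} we apply the theory to SBP--SAT schemes and
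compare it with published experiments. We conclude in \S\ref{s:concl}.

\section{Initial--boundary value problems of arbitrary order}\label{s:main}
Let $\T=(\mathbb R/2\pi\mathbb Z)^{d-1}$, which is a point if $d=1$, and let
$\Omega=[0,\infty)\times\T$ have coordinates $(x,y)$. We write $(\cdot,\cdot)$
and $\|\cdot\|$ for the L$_2$ inner product and norm. The space $C_0^\infty$
consists of smooth $\mathbb C^N$--valued functions with compact support in
$\Omega$. They need not vanish at $x=0$. We consider smooth solutions of
\begin{align}
\partial_t^\beta U&=PU+F,\qquad 0\le t\le t_f,\quad \beta\in\{1,2\},\label{pde}\\
B_lU&:=b_l(y)\partial_x^lU+\sum_{k<l}B_{lk}(y,\partial_y)\partial_x^kU=g_l
\quad\text{at }x=0,\quad 0\le l<n.\label{bc}
\end{align}
The differential operator $P$ has order $n\ge1$. Its $N\times N$ coefficients
are smooth with bounded derivatives, and the coefficient of $\partial_x^n$ is
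invertible at $x=0$. Each $b_l(y)$ is a smooth matrix of full row rank, possibly
with no rows. The largest $l$ for which $b_l$ has rows is denoted by $m$. If
there are no boundary conditions we put $m=-1/2$. Let
\[
\D=\{V\in C_0^\infty: B_lV=0\ \forall l\},\qquad
\D^*=\{\Phi\in C_0^\infty:(PV,\Phi)=(V,P^*\Phi)\ \forall V\in\D\}.
\]
We call the problem \emph{well--posed} if $(\lambda-P)\D$ is dense in L$_2$ for
all large $\lambda>0$. This property is used only for lower bounds.

The grid consists of the points $(x_j,y)$ with $x_j=jh$, $j\ge0$, and
$y\in h\mathbb Z^{d-1}$, where $2\pi/h$ is an integer if $d>1$. The inner
product of grid functions is $(u,v)_h=h^d\sum\langle u_j(y),v_j(y)\rangle$, with
norm $\|\cdot\|_h$. A function on $\Omega$ is identified with its restriction to
the grid. The scheme is
\begin{equation}\label{scheme}
\partial_t^\beta u=P_hu+F_h,\qquad
(P_hu)_j(y)=h^{-n}\sum_{k,\alpha}c_{jk\alpha}(x_j,y,h)\,u_k(y+\alpha h),
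\end{equation}
with exact initial data. The term $F_h$ contains the forcing and the boundary
data. The sum runs over $k\ge0$, $|k-j|\le R$ and $|\alpha|\le R$. The matrices
$c_{jk\alpha}$ are smooth on $\Omega\times[0,h_0]$ with bounded derivatives. For
$j\ge J$, where $J\ge R$ is fixed, they depend on $j,k$ only through $k-j$. The
first $J$ rows form the boundary closure and are otherwise arbitrary. Below,
$c$ and $C$ denote positive constants independent of $h$, and $h$ is small.

\subsection{Stability}
\begin{assumption}\label{a:stab}
There are constants $K,\eta$ such that every solution of
$\partial_t^\beta v=P_hv+f$ satisfies
\[
\|v(t)\|_h\le Ke^{\eta t}\Big(\sum_{i<\beta}\|\partial_t^iv(0)\|_h
+\int_0^t\|f\|_h\,dt'\Big),\qquad t\ge0 .
\]
\end{assumption}
Take $f=0$, and $v_t(0)=0$ if $\beta=2$. The Laplace transform of $v$ is
$s^{\beta-1}(s^\beta-P_h)^{-1}v(0)$. Hence there is $\lambda_0$, independent of
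$h$, such that
\begin{equation}\label{res}
\|(\lambda-P_h)^{-1}\|_h\le 2K/\lambda,\qquad\lambda\ge\lambda_0 .
\end{equation}

Throughout the paper, $H$ denotes a fixed positive definite matrix that acts in
the $x$--direction and equals the identity outside a finite boundary block. The
scheme is \emph{energy stable} if
$\mathrm{Re}\,(P_hu,Hu)_h\le C\|u\|_h^2$ for some such $H$, and in addition
$HP_h$ is Hermitian when $\beta=2$. Energy stability implies
Assumption~\ref{a:stab}.

\subsection{Accuracy analysis by the stability estimate}
Let $\Sq$ be the space of sequences $(w_j)_{j\ge0}$ in $\mathbb C^N$ that
decrease faster than any power of $j$. A \emph{layer of order $k$}, for an
integer $k$, is a family of grid functions $h^kW_j(y,t,h)$, where $W$ is a
smooth map from $\T\times[0,t_f]\times[0,h_0]$ to $\Sq$. Its \emph{profile} is
$W(y,t,0)$. A layer of order $k$ and its time derivatives have norm
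$\bO(h^{k+1/2})$. If the profile vanishes, it is a layer of order $k+1$.

Taylor's formula splits the truncation error $\partial_t^\beta U-P_hU-F_h$ into
an interior part of norm $\bO(h^q)$ and a layer $T$ of order $r$. By
Assumption~\ref{a:stab} the interior part contributes $\bO(h^q)$ to the error.
The remaining part $\epsilon$ of the error solves
\begin{equation}\label{erreq}
\partial_t^\beta\epsilon=P_h\epsilon+T
\end{equation}
with zero initial data. We put $\err=\max_{0\le t\le t_f}\|\epsilon(t)\|_h$, and
say that the scheme \emph{gains $g$ orders} if $\err=\bO(h^{r+g})$ for every
layer $T$ of order $r$. Every stable scheme gains $1/2$ order.

Better upper bounds come from correctors. For any $z$, the function $\epsilon+z$
solves \eqref{erreq} with forcing $T-P_hz+\partial_t^\beta z$. Therefore
\begin{equation}\label{upper}
\err\le C\max_t\Big(\sum_{i\le\beta}\|\partial_t^iz\|_h+\|P_hz-T\|_h\Big).
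\end{equation}
For lower bounds, fix a smooth function $\phi$ with compact support in $(0,t_f)$
and write $\bar v=\int\phi v\,dt$. Integration by parts in \eqref{erreq} gives
\begin{equation}\label{avg}
\|\bar\epsilon\|_h+\|P_h\bar\epsilon+\bar T\|_h\le C\,\err ,
\end{equation}
and hence, for every grid function $v$,
\begin{equation}\label{lower}
|(\bar T,v)_h|\le C\,\err\,(\|v\|_h+\|P_h^*v\|_h).
\end{equation}
If the profile of $T$ is not identically zero, we can choose $\phi$ so that
$\|\bar T\|_h\ge ch^{r+1/2}$. Taking $v=\bar T$ we obtain
\begin{equation}\label{ceiling}
\err\ge ch^{r+n+1/2}.
\end{equation}
So the gain always lies between $1/2$ and $n+1/2$.

\subsection{Steady mode analysis for the boundary truncation error}
For sequences we write $\langle v,w\rangle=\sum_j\langle v_j,w_j\rangle$, and
$|w|$ for the norm in $\ell^2$. The shift is $(Ew)_j=w_{j+1}$. The \emph{frozen
operator} at the boundary point $y$ is
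\[
(\A(y)w)_j=\sum_{k,\alpha}c_{jk\alpha}(0,y,0)\,w_k .
\]
In the rows $j\ge J$ it equals $a(y,E)$ for a matrix Laurent polynomial
$a(y,\kappa)$. A \emph{steady boundary mode} at $y$ is a nonzero $w\in\ell^2$
with $\A(y)w=0$. No frequency enters this definition, either in time or along
the boundary.

In the next two assumptions, the bounds depend on $V$ only through finitely many
of its derivatives.
\begin{assumption}[interior stencil]\label{a:int}
There is a finite subset $\Lambda$ of the unit circle, containing $1$, such that
\begin{itemize}
\item[(i)] $a(y,\kappa)=b(y,\kappa)\prod_{\zeta\in\Lambda}(\kappa-\zeta)^n$,
where the Laurent polynomial $b(y,\kappa)$ is invertible for $|\kappa|=1$;
\item[(ii)] the rows $j\ge J$ of $P_h(\zeta^jV)$ are $\bO(1)$ for
$\zeta\in\Lambda$ and $V\in C_0^\infty$.
\end{itemize}
\end{assumption}
\begin{assumption}[consistency]\label{a:cons}
The rows $j\ge J$ of $P_hV-PV$ are $\bO(h)$ for $V\in C_0^\infty$, and all rows
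of $P_hV$ are $\bO(1)$ for $V\in\D$.
\end{assumption}
The points of $\Lambda$ other than $1$ represent parasitic waves. Narrow central
stencils for even derivatives and scalar upwind stencils have $\Lambda=\{1\}$.
Central first derivatives, and wide stencils built from them, have
$\Lambda=\{1,-1\}$. Assumption~\ref{a:cons} only asks for $r\ge0$. It implies
$\|P_hV-PV\|_h\to0$ for $V\in\D$.

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:stab} and \ref{a:int} hold.
\begin{itemize}
\item[(a)] If there is no steady boundary mode at any $y\in\T$, the scheme gains
one order.
\item[(b)] If moreover $\Lambda=\{1\}$ and Assumption~\ref{a:cons} holds, the
scheme gains $n-m$ orders. If the problem is well--posed, it does not gain more.
\item[(c)] If there is a steady boundary mode at every point of a nonempty open
subset of $\T$, the scheme does not gain more than $n-1/2$ orders. If also the
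$c_{jk\alpha}$ are constants, it does not gain more than $1/2$ order.
\end{itemize}
\end{theorem}

Table~\ref{tab:gain} lists some cases of (b). Suppose that $\A$ is independent
of $y$, and that either $n=1$, or (b) applies with $n=2$ and Dirichlet
conditions. Then the absence of steady boundary modes is necessary and
sufficient for a gain of $n$ orders.

\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\toprule
Equation & Boundary condition & $n$ & $m$ & Gain\\ \midrule
first order hyperbolic & at least one condition & 1 & 0 & 1\\
heat, Schr\"odinger, wave, elastic & Dirichlet & 2 & 0 & 2\\
heat, Schr\"odinger, wave, elastic & Neumann, traction, interface & 2 & 1 & 1\\
beam, plate & clamped & 4 & 1 & 3\\
beam, plate & simply supported & 4 & 2 & 2\\
beam, plate & free & 4 & 3 & 1\\ \bottomrule
\end{tabular}
\caption{Worst case gain of a stable scheme without steady boundary modes.}
\label{tab:gain}
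\end{table}

We need three lemmas before the proof. The first is the only place where
stability is used, apart from \eqref{upper}. Its second half is the usual proof
of the mean ergodic theorem for resolvents \cite[Ch.~VIII]{Yosida}.

\begin{lemma}\label{l:erg}
Under Assumption~\ref{a:stab}, $\A(y)$ has a null vector in $\ell^2$ if and only
if $\A(y)^*$ has one.
\end{lemma}
\begin{proof}
Fix $y_0$ and put $\A=\A(y_0)$. Let $w$ be finitely supported, and let
$\varphi_h(y)=\varphi((y-y_0)/\sqrt h)$ for a smooth bump function $\varphi$
(take $\varphi_h=1$ if $d=1$). Then
\begin{equation}\label{freeze}
\|h^nP_h(w\varphi_h)-(\A w)\varphi_h\|_h\le C\sqrt h\,\|w\varphi_h\|_h .
\end{equation}
Apply \eqref{res} with $\lambda=\sigma h^{-n}$ and let $h\to0$. This gives
$\sigma|w|\le2K|(\sigma-\A)w|$ for all $\sigma>0$. The same argument for $P_h^*$
gives the same inequality for $\A^*$. Thus $\sigma(\sigma-\A)^{-1}$ exists and
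has norm at most $2K$.

Let $\A^*\psi=0$ with $0\ne\psi\in\ell^2$, and put
$w_\sigma=\sigma(\sigma-\A)^{-1}\psi$. These vectors are bounded,
$\langle w_\sigma,\psi\rangle=|\psi|^2$, and
$\A w_\sigma=\sigma(w_\sigma-\psi)\to0$ as $\sigma\to0$. A weak limit point is a
nonzero null vector of $\A$. The converse follows by symmetry.
\end{proof}

Next we fix $y$ and describe the range of $\A$. For later use we allow arbitrary
multiplicities $\mu_\zeta\ge1$:
\begin{equation}\label{symbol}
a(\kappa)=b(\kappa)Q(\kappa),\qquad
Q(\kappa)=\prod_{\zeta\in\Lambda}(\kappa-\zeta)^{\mu_\zeta},\qquad
\det b(\kappa)\ne0\ \text{ for }|\kappa|=1 .
\end{equation}
The operator $\A^*$ has the same form, with the same $\Lambda$ and $\mu_\zeta$.
For integers $k=(k_\zeta)$ with $-1\le k_\zeta<\mu_\zeta$, let $X_k$ consist of
the sequences
\begin{equation}\label{X}
w_j=s_j+\sum_{\zeta\in\Lambda}\zeta^j\pi_\zeta(j),\qquad s\in\Sq,
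\end{equation}
where $\pi_\zeta$ is a $\mathbb C^N$--valued polynomial of degree at most
$k_\zeta$. This representation is unique. If all $k_\zeta$ equal $l$ we write
$X_l$, so that $X_{-1}=\Sq$. The largest of these spaces is called $X$. The
operator $\A$ maps $X$ into $\Sq$, and $X\cap\ell^2=\Sq$.

Fix a smooth function $\chi$ of compact support that equals $1$ near $0$. Write
$\mu=\mu_\zeta$. Then $a(\zeta e^\sigma)=a_\zeta\sigma^\mu+\bO(\sigma^{\mu+1})$
with $a_\zeta$ invertible. For $w_j=\zeta^jj^lv$ with $l<\mu$ and
$v\in\mathbb C^N$, and for small $\delta>0$, Taylor's formula gives
\begin{equation}\label{cut}
\big(\A(\chi(\delta\,\cdot)w)-\A w\big)_j=\delta^{\mu-l}\zeta^jg(\delta j,\delta),
\qquad g(x,0)=(x^l\chi)^{(\mu)}a_\zeta v .
\end{equation}
Here $g$ is smooth, and it vanishes for $x$ outside a fixed compact subset of
$(0,\infty)$.

\begin{lemma}\label{l:range}
The space $\N$ of polynomially bounded solutions of $\A^*\psi=0$ is a finite
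dimensional subspace of $X$. With $k'_\zeta=\mu_\zeta-2-k_\zeta$,
\[
\A X_k=\{\tau\in\Sq:\ \langle\tau,\psi\rangle=0\ \text{ for all }
\psi\in\N\cap X_{k'}\}.
\]
\end{lemma}
\begin{proof}
\emph{Reduction to the first $J$ rows.} On two sided sequences, $b(E)^{-1}$ is
convolution with a rapidly decreasing kernel. On $\Sq$, the operator $E-\zeta$
has the inverse $(\Sigma_\zeta f)_j=-\sum_{i\ge j}\zeta^{j-i-1}f_i$. Put
$\Sigma=\prod_\zeta\Sigma_\zeta^{\mu_\zeta}$ and
\[
G=\Sigma\,b(E)^{-1}\one_{j\ge J},\qquad \K=I-\A G ,
\]
where sequences are extended by zero before the convolution and restricted to
$j\ge0$ after it. Then $G$ maps $\Sq$ to $\Sq$, and $(\A G\tau)_j=\tau_j$ for
$j\ge J$. Hence $\K$ projects $\Sq$ onto the finite dimensional space
$\mathcal B$ of sequences supported in $j<J$. Since
$\tau-\K\tau=\A G\tau$ and $\K\A w=\A(w-G\A w)$, we have
\begin{equation}\label{reduce}
\tau\in\A X_k\iff\K\tau\in R_k:=\K\A X_k\subset\mathcal B .
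\end{equation}
So $\A X_k$ is the annihilator of the sequences $\K^*f=f-G^*\A^*f$ with
$f\in\mathcal B$, $f\perp R_k$.

\emph{The sequences $\K^*f$ lie in $X$.} The sequence $\A^*f$ is finitely
supported, and $\Sigma^*\A^*f$ solves $Q(E)^*v=\A^*f$. For large $j$ it is
therefore a combination of the terms $\zeta^jj^l$ with $l<\mu_\zeta$.
Convolution with a rapidly decreasing kernel preserves this form up to an
element of $\Sq$. Thus $\K^*f\in X$. If $\psi\in\N$, then
$\langle\tau,\psi\rangle=\langle\K\tau,\psi\rangle$ for all $\tau\in\Sq$, so
$\psi=\K^*(\one_{j<J}\psi)$. This proves the first assertion.

\emph{The annihilator of $\A X_k$ in $X$.} A sequence $\psi\in X$ annihilates
$\A\Sq$ exactly when $\psi\in\N$. Let $\psi\in\N$ and $w_j=\zeta^jj^lv$. Since
$\langle\A(\chi(\delta\,\cdot)w),\psi\rangle=0$, formula \eqref{cut} gives
\[
\langle\A w,\psi\rangle
=-\delta^{\mu-l}\sum_j\langle\zeta^jg(\delta j,\delta),\psi_j\rangle .
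\]
The decaying part of $\psi$ contributes $\bO(\delta^M)$ for every $M$. So do the
terms with $\zeta'\ne\zeta$, by repeated summation by parts. In particular
$\langle\A w,\psi\rangle=0$ if the polynomial $\pi_\zeta$ of $\psi$ is zero.
Otherwise, let it have degree $l'$ and leading coefficient $v'$. The remaining
Riemann sum yields
\[
\langle\A w,\psi\rangle=-\delta^{\mu-1-l-l'}
\Big(\langle a_\zeta v,v'\rangle\int_0^\infty x^{l'}(x^l\chi)^{(\mu)}dx
+\bO(\delta)\Big).
\]
We let $\delta\to0$ and integrate by parts to obtain
\begin{equation}\label{green}
\langle\A w,\psi\rangle=
\begin{cases}0,& l+l'<\mu-1,\\
(-1)^{l'}\,l!\,l'!\,\langle a_\zeta v,v'\rangle,& l+l'=\mu-1 .\end{cases}
\end{equation}
If $l'\le k'_\zeta$, the pairing vanishes for all $l\le k_\zeta$. If
$l'>k'_\zeta$, then $l=\mu-1-l'$ satisfies $0\le l\le k_\zeta$, and the pairing
is nonzero for some $v$. Hence the annihilator of $\A X_k$ in $X$ is
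$\N\cap X_{k'}$. By the first two steps, $\A X_k$ is in turn the annihilator of
this space.
\end{proof}

\begin{lemma}\label{l:smooth}
Let Assumption~\ref{a:int} hold.
\begin{itemize}
\item[(a)] The set of $y$ with $\A(y)X_k=\Sq$ is open. If it is all of $\T$,
then for every smooth $\tau(y,t)\in\Sq$ there is a smooth $w(y,t)\in X_k$ with
$\A(y)w=\tau$.
\item[(b)] If $\A(y)X\ne\Sq$ on a nonempty open set, then on a smaller open set
there is a smooth family $\psi(y)\in\Sq$ with $\A(y)^*\psi(y)=0$ and
$|\one_{j<J}\psi(y)|=1$.
\end{itemize}
\end{lemma}
\begin{proof}
The kernel of $b(y,E)^{-1}$ consists of the Fourier coefficients of a smooth
function of $(y,\kappa)$. So $G$, $\K$ and $\K^*:\mathcal B\to X$ depend smoothly
on $y$.

(a) Let $\A(y_0)X_k=\Sq$. Choose $w^i\in X_k$ such that the vectors $\K\A w^i$
form a basis of $\mathcal B$ at $y_0$. They remain a basis near $y_0$. There we
can write $\K\tau=\sum_i\sigma_i\K\A w^i$ with smooth $\sigma_i(y,t)$. Then
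$w=G\tau+\sum_i\sigma_i(w^i-G\A w^i)$ solves $\A w=\tau$. A partition of unity
in $y$ completes the proof.

(b) Choose $y_0$ in the open set such that $R(y)=\K\A X$ has the largest
possible dimension. Near $y_0$, the proper subspace $R(y)\subset\mathcal B$ has
a smooth basis $\K\A w^i$, and hence a smooth unit normal $f(y)$. Put
$\psi=\K^*f$. Then $\one_{j<J}\psi=f$, and $\psi$ annihilates $\A X$. By the
last step of the preceding proof, $\psi\in\N\cap\Sq$.
\end{proof}

\subsubsection{Proof of Theorem \ref{t:main} without steady boundary modes}
\label{s:corr}
We first construct the corrector. Suppose that $\A(y)X_L=\Sq$ for all $y$, where
$-1\le L<n$. To a smooth family
$w=s+\sum_{\zeta,l}\zeta^jj^l\gamma_{\zeta l}(y,t)$ in $X_L$ we associate the
grid function
\[
w_h=s+\sum_{\zeta,l}h^{-l}\zeta^jV_{\zeta l},\qquad
V_{\zeta l}=\chi(x)\,x^l\gamma_{\zeta l}(y,t).
\]
We claim that
\begin{equation}\label{transfer}
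P_hw_h=Y+\sum_{\zeta,l}h^{-l}\one_{j\ge J}P_h(\zeta^jV_{\zeta l}),
\end{equation}
where $Y$ is a layer of order $-n$ with profile $\A w$. Indeed,
$h^n(P_hs)_j=\sum c_{jk\alpha}(jh,y,h)s_k(y+\alpha h,t)$ is a smooth map into
$\Sq$, because differentiation in $h$ only produces powers of $j$. Its value at
$h=0$ is $\A s$. In the rows $j<J$ we have $\chi=1$ on the stencil, and the same
formula applies to $w-s$. Finally, $\A(w-s)$ vanishes in the rows $j\ge J$.

Put $T^r=T$. Given the layer $T^k$ of order $k$, let $\tau^k$ be its profile. By
Lemma~\ref{l:smooth} there is a smooth $w^k\in X_L$ with $\A w^k=\tau^k$. Let
$Y^k$ be the corresponding layer in \eqref{transfer}. Then
$T^{k+1}=T^k-h^{k+n}Y^k$ is a layer of order $k+1$. After $n$ steps we define
$z=\sum_{k=r}^{r+n-1}h^{k+n}w_h^k$. It satisfies
\begin{equation}\label{z}
\begin{split}
z&=\sum_kh^{k+n}s^k+\sum_{k,\zeta,l}h^{k+n-l}\zeta^jV^k_{\zeta l},\\
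P_hz-T&=-T^{r+n}+\sum_{k,\zeta,l}h^{k+n-l}\one_{j\ge J}P_h(\zeta^jV^k_{\zeta l}).
\end{split}
\end{equation}
The first term on each right hand side is a layer of order $r+n$, and has norm
$\bO(h^{r+n+1/2})$. The others have norm $\bO(h^{k+n-l})$, by
Assumption~\ref{a:int}(ii). The same bounds hold for the time derivatives of
$z$. By \eqref{upper}, the scheme gains $n-L$ orders if $L\ge0$, and $n+1/2$
orders if $L=-1$.

To prove (a), note that $\A(y)^*$ has no null vector in $\Sq$, by
Lemma~\ref{l:erg}. Lemma~\ref{l:range} gives $\A(y)X_{n-1}=\Sq$. So we can take
$L=n-1$, and one order is gained.

To prove (b), we show that
\begin{equation}\label{null}
\A(y)(j^lv)=0\qquad\text{for } v\in\ker b_l(y),\quad 0\le l<n .
\end{equation}
Extend $v$ to a smooth function $v(y)\in\ker b_l(y)$. Since every $b_k$ is onto,
we can choose $v_{l+1}(y),\dots,v_{n-1}(y)$ successively so that
$V=\chi(x)(x^lv+\sum_{k>l}x^kv_k)$ lies in $\D$. In the rows $j<J$,
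\[
P_hV=h^{l-n}\big(\A(y)(j^lv(y))+\bO(h)\big).
\]
This is bounded by Assumption~\ref{a:cons}, and \eqref{null} follows.

In the solution $w=s+\sum_lj^l\gamma_l$ of $\A w=\tau$ we may therefore replace
$\gamma_l$ by its orthogonal projection onto $(\ker b_l(y))^\perp$. This
preserves smoothness and removes all terms with $l>m$. The construction then
gives a gain of $n-m$ orders. The sharpness of this gain is proved at the end of
\S\ref{s:exact}.

\subsubsection{Proof of Theorem \ref{t:main} with steady boundary modes}
By Lemmas \ref{l:erg} and \ref{l:range}, $\A(y)X\ne\Sq$ on the open set. Take
$\psi(y)$ from Lemma~\ref{l:smooth}(b), multiply it by a nonzero smooth cutoff
in $y$, and call the result $v$. Then $P_h^*v$ is a layer of order $-n$ with
profile $\A^*v=0$. Hence $\|v\|_h+\|P_h^*v\|_h\le Ch^{3/2-n}$. For
$T=h^r\one_{j<J}v$ we have $(T,v)_h\ge ch^{r+1}$, and \eqref{lower} gives
$\err\ge ch^{r+n-1/2}$.

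If the coefficients are constants, we take $v=\psi$ independent of $y$. Then
$P_h^*v=0$, and \eqref{lower} gives $\err\ge ch^{r+1/2}$. This proves (c).

\begin{remark}
Both \eqref{freeze} and the corrector involve only a neighbourhood of the
boundary, since $s$ can be cut off with negligible error. The upper bounds
therefore also hold on a slab or an annulus with a closure at each boundary. A
grid interface with matching tangential grids becomes a boundary when the domain
is folded and $N$ is doubled.
\end{remark}

\section{The exact convergence rate for a given solution}\label{s:exact}
The truncation error of a carefully designed scheme is not the worst possible
one. In this section we assume that Assumptions \ref{a:stab}--\ref{a:cons} hold,
that $\Lambda=\{1\}$, and that there are no steady boundary modes. We run the
recursion of \S\ref{s:corr} with any smooth solutions of the form
\[
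w^k=s^k+\sum_lj^l\gamma_l^k,\qquad \gamma^k_l(y,t)\perp\ker b_l(y),\qquad
r\le k<r+n .
\]
By \eqref{reduce}, each step amounts to a finite linear system. Define
\[
\rho=\min\big(\{k+n-l:\ \gamma_l^k\not\equiv0\}\cup\{r+n+\tfrac12\}\big).
\]
Thus $\rho$ is either an integer between $r+n-m$ and $r+n$, or $r+n+1/2$.

The scheme is called \emph{dual consistent} (cf.\ \cite{HZ11}) if
$\|P_h^*H\Phi-P^*\Phi\|_h\to0$ for some $H$ and all $\Phi\in\D^*$. A consistent
scheme for a self--adjoint problem is dual consistent if $HP_h$ is Hermitian.
The \emph{weak order} $r_w$ of $T$ is the supremum of the numbers $\sigma$ such
that $(T(t),H\Phi)_h=\bO(h^\sigma)$ for all $\Phi\in\D^*$ and all $t$.

\begin{theorem}\label{t:exact}
Let $T$ be a layer of order $r$.
\begin{itemize}
\item[(a)] We have $\err\le Ch^\rho$. If the problem is well--posed and the
profile of $T$ is not identically zero, then also $\err\ge ch^\rho$.
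\item[(b)] If the scheme is dual consistent, then $\rho=\min(r_w,\,r+n+1/2)$.
\end{itemize}
\end{theorem}

We use a standard property of normal boundary conditions
\cite[Ch.~2]{LM}, and include its short proof.
\begin{lemma}\label{l:bidual}
If $V\in C_0^\infty$ and $(PV,\Phi)=(V,P^*\Phi)$ for all $\Phi\in\D^*$, then
$V\in\D$.
\end{lemma}
\begin{proof}
Integration by parts gives
$(PV,\Phi)-(V,P^*\Phi)=\sum_{k<n}\int_\T\langle\partial_x^kV,C_k\Phi\rangle\,dy$.
Here $C_k\Phi$ is an invertible matrix times $\partial_x^{n-1-k}\Phi$, plus
terms with fewer $x$--derivatives. By choosing the Taylor coefficients of $\Phi$
in turn, we can prescribe all $C_k\Phi$ at $x=0$. So for any smooth functions
$\theta_l(y)$ there is a $\Phi$ for which the sum equals
$\sum_l\int_\T\langle B_lV,\theta_l\rangle\,dy$ for every $V$. This $\Phi$
belongs to $\D^*$. As the $\theta_l$ are arbitrary, the hypothesis forces
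$B_lV=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exact}}
The upper bound follows from \eqref{z} and \eqref{upper}. If $\rho=r+n+1/2$, the
lower bound is \eqref{ceiling}. In that case the identity
\begin{equation}\label{weak}
(T,H\Phi)_h=(z,P_h^*H\Phi)_h-(P_hz-T,H\Phi)_h
\end{equation}
shows that $r_w\ge\rho$ for a dual consistent scheme, which gives (b).

Now let $\rho\le r+n$. Collect the terms of size $h^\rho$ in \eqref{z} into
\[
V=\chi(x)\sum_lx^l\gamma_l^{\rho-n+l},
\]
where $\gamma_l^k=0$ for $k<r$. By \eqref{z} and Assumption~\ref{a:cons},
uniformly in $t$,
\begin{equation}\label{lead}
\|z-h^\rho V\|_h+\|P_hz-T-h^\rho PV\|_h=o(h^\rho).
\end{equation}
Let $l$ be the lowest power of $x$ that occurs in $V$. Then
$B_lV=l!\,b_l\gamma_l^{\rho-n+l}$. This is not identically zero, because
$\gamma_l^{\rho-n+l}\perp\ker b_l$. So $V(t)\notin\D$ for some $t$, and we can
choose $\phi$ such that $\bar V\notin\D$.

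For a dual consistent scheme, \eqref{weak} and \eqref{lead} give
\[
(T,H\Phi)_h=h^\rho\big[(V,P^*\Phi)-(PV,\Phi)+o(1)\big].
\]
By Lemma~\ref{l:bidual}, the limit of the bracket is nonzero for some $t$ and
$\Phi\in\D^*$. Hence $r_w=\rho$, and (b) is proved.

It remains to prove the lower bound. Suppose that $\err=o(h^\rho)$ along a
sequence $h\to0$, and put $v_h=h^{-\rho}(\bar z+\bar\epsilon)$. By \eqref{avg}
and \eqref{lead},
\[
\|v_h-\bar V\|_h+\|P_hv_h-P\bar V\|_h\to0 .
\]
Fix a large $\lambda$, apply \eqref{res} to $v_h-W$ with $W\in\D$, and pass to
the limit. We get
\[
\lambda\|\bar V-W\|\le2K\|(\lambda-P)(\bar V-W)\| .
\]
Since $(\lambda-P)\D$ is dense, there are $W_i\in\D$ with $W_i\to\bar V$ and
$PW_i\to P\bar V$ in L$_2$. Thus $(P\bar V,\Phi)=(\bar V,P^*\Phi)$ for all
$\Phi\in\D^*$. Lemma~\ref{l:bidual} gives $\bar V\in\D$, a contradiction. \qed

\medskip
We can now finish the proof of Theorem~\ref{t:main}(b). If there are no boundary
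conditions, sharpness is \eqref{ceiling}. Otherwise, take a nonzero smooth
$\gamma(y)\perp\ker b_m(y)$, for example a column of $b_m^*$, and put
$T=h^r\A(j^m\gamma)$. The recursion may be started with $w^r=j^m\gamma$. Then
$\rho=r+n-m\le r+n$, and the argument just given shows that
$\err\ge ch^{r+n-m}$.

\section{Half line problems with a general interior stencil}\label{s:half}
Let $d=1$ and $P_h=h^{-n}\A$, with $\A$ independent of $h$. We drop Assumptions
\ref{a:int} and \ref{a:cons} and only require \eqref{symbol}. For a scalar
equation this holds for every nonzero stencil. Define the \emph{weight} of
$w\in X$, written as in \eqref{X}, by
\[
\omega(w)=\max_{\pi_\zeta\ne0}\frac{\deg\pi_\zeta+1/2}{\mu_\zeta},\qquad
\omega(w)=0\ \text{ if }w\in\Sq .
\]

\begin{theorem}\label{t:half}
Let the scheme be stable, and let $T=h^rf(t)\tau$ with $0\ne\tau\in\Sq$ and a
smooth $f\not\equiv0$. Let $\omega_0$ be the least weight of a $\psi\in\N$ with
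$\langle\tau,\psi\rangle\ne0$, and put $\omega_0=1$ if there is no such $\psi$.
Then
\[
c\,h^{r+1/2+n\omega_0}\le\err\le C\,h^{r+1/2+n\omega_0}.
\]
\end{theorem}
\begin{proof}
For $w\in X$, let $w^h$ be obtained by multiplying each term
$\zeta^j\pi_\zeta(j)$ by $\chi(h^{n/\mu_\zeta}j)$. By \eqref{cut},
\begin{equation}\label{wt}
|w^h|\le Ch^{-n\omega(w)},\qquad|\A w^h-\A w|\le Ch^{n-n\omega(w)},
\end{equation}
and the same holds for $\A^*$.

If $\omega_0=1$, the lower bound is \eqref{ceiling}. Otherwise, let $\psi$
attain the minimum, put $v=\psi^h$, and choose $\phi$ with $\bar f=1$. Then
$(\bar T,v)_h=h^{r+1}(\langle\tau,\psi\rangle+o(1))$. By \eqref{wt},
$\|v\|_h+\|P_h^*v\|_h\le Ch^{1/2-n\omega_0}$. The lower bound follows from
\eqref{lower}.

If $\omega_0=0$, the upper bound is the stability estimate. Otherwise, let
$k'_\zeta$ be the largest integer with $(k'_\zeta+1/2)/\mu_\zeta<\omega_0$. Then
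$\tau$ annihilates $\N\cap X_{k'}$. Lemma~\ref{l:range} gives $w\in X_k$ with
$\A w=\tau$, and
\[
\frac{k_\zeta+1/2}{\mu_\zeta}=1-\frac{k'_\zeta+3/2}{\mu_\zeta}\le1-\omega_0 .
\]
So $\omega(w)\le1-\omega_0$. Insert $z=h^{r+n}f(t)w^h$ in \eqref{upper} and use
\eqref{wt}.
\end{proof}

When all $\mu_\zeta$ equal $n$, the gain for a given $\tau$ is one of the numbers
$1/2,1,2,\dots,n,n+1/2$. For the wave equation this leaves $1/2$, $1$, $2$ and
$5/2$. Other multiplicities give other fractions. For example, put
\[
\A=-M^*M,\qquad M=\tfrac14(E-1)(E+1)^2 .
\]
Then $u_{tt}=h^{-2}\A u$ is an energy stable and consistent scheme for the
Neumann problem, with $\mu_1=2$ and $\mu_{-1}=4$. It has no steady boundary
mode, because $Mw=0$ has no nonzero solution in $\ell^2$. The sequence
$\psi_j=(-1)^j$ belongs to $\N$ and has the least possible positive weight,
$1/8$. For $\tau=(1,0,0,\dots)$ the gain is exactly $3/4$. Hence
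Assumption~\ref{a:int} cannot be omitted from Theorem~\ref{t:main}(a).

\section{Incompletely parabolic systems}\label{s:ip}
In the linearized compressible Navier--Stokes equations, only some of the
unknowns carry second derivatives. To cover inflow and outflow boundaries for
such systems, we consider
\[
\partial_tu^i=P_h^{i1}u^1+P_h^{i2}u^2+F_h^i,\qquad i=1,2 .
\]
Each block has the form \eqref{scheme}, with $n=2$ for $P_h^{22}$ and $n=1$ for
the other three. The frozen operators are denoted by $\A^{ik}(y)$. We assume
that $P_h^{kk}$ satisfies Assumption~\ref{a:int} with a set $\Lambda_k$, and
that the other block $P_h^{ik}$ satisfies part (ii) of it with the same set. The
boundary truncation error in equation $i$ is a layer of order $r_i$.

\begin{theorem}\label{t:ip}
Suppose that the coupled scheme is stable, and that $\A^{11}(y)$ and
$\A^{22}(y)$ have no steady boundary modes. Then
$\err\le Ch^{\min(r_1+1,\,r_2+g)}$ with $g=1$. If $\Lambda_2=\{1\}$ and
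$\A^{22}(y)(jv)=0$ for all $y$ and $v$, as for a Dirichlet condition on $u^2$,
then the bound holds with $g=2$.
\end{theorem}
\begin{proof}
We first extend Lemma~\ref{l:erg}. Let $w$ and $w'$ be finitely supported.
Applying \eqref{res} with $\lambda=\sigma h^{-2}$ to $(0,w)\varphi_h$ gives
$\sigma|w|\le2K|(\sigma-\A^{22})w|$ in the limit, and likewise for the adjoint.
As in Lemma~\ref{l:erg}, the adjoint of $\A^{22}$ has no null vector in
$\ell^2$. So $\A^{22}$ and its adjoint both have dense range.

Next, apply \eqref{res} with $\lambda=\sigma h^{-1}$ to $(w,hw')\varphi_h$. In
the limit,
\[
\sigma|w|\le2K\big(|(\sigma-\A^{11})w|+|\A^{21}w+\A^{22}w'|\big).
\]
The last term can be made arbitrarily small by the choice of $w'$. The same
reasoning applies to the adjoint scheme. Hence the adjoint of $\A^{11}$ has no
null vector in $\ell^2$ either. By Lemma~\ref{l:range}, $\A^{11}X_0=\Sq$ and
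$\A^{22}X_{2-g}=\Sq$, where the spaces are formed with $\Lambda_1$ and
$\Lambda_2$, respectively.

We now use \eqref{transfer} for each block. A layer of order $k$ in the first
equation is removed by a corrector $h^{k+1}w_h$ in $u^1$. The corrector and its
interior residual have norm $\bO(h^{k+1})$. It leaves layers of order $k+1$ in
the first equation and of order $k$ in the second. A layer of order $k$ in the
second equation is removed by a corrector $h^{k+2}w_h$ in $u^2$, with norm and
interior residual $\bO(h^{k+g})$. It leaves layers of order $k+1$ in both
equations.

Performing these two steps in turn raises the lowest order by one. We stop when
that order exceeds $r_1$. Steps of the first kind occur only for
$k\ge\min(r_1,r_2+1)$, and steps of the second kind only for
$k\ge\min(r_1,r_2)$. The estimate follows from \eqref{upper}.
\end{proof}

\section{Summation--by--parts schemes}\label{s:sbp}
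\subsection{Excluding steady boundary modes}
For an energy stable scheme, \eqref{freeze} gives
$\mathrm{Re}\,\langle\A w,Hw\rangle\le0$, with equality for a steady boundary
mode. The energy method therefore often settles the matter. Suppose, for
instance, that $n$ is even and
\[
-\mathrm{Re}\,(P_hu,Hu)_h\ge c\,h^{-n}\|(E-1)^{n/2}u\|_h^2-C\|u\|_h^2 .
\]
After freezing, a steady boundary mode satisfies $(E-1)^{n/2}w=0$, which is
impossible in $\ell^2$. In general, the modes can be removed by one local term.

\begin{corollary}\label{c:repair}
Let an energy stable scheme satisfy Assumption~\ref{a:int}, and let $r\ge0$. Put
$\Delta_L=\one_{j\le L}(E-1)^{r+n}$. There is an $L$, independent of $h$, such
that for every $\sigma>0$ the operator
\[
\tilde P_h=P_h-\sigma h^{-n}H^{-1}\Delta_L^*\Delta_L
\]
is energy stable and has no steady boundary mode. The added truncation error is
a layer of order $r$.
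\end{corollary}
\begin{proof}
Energy stability is clear, and the last claim follows from
$\Delta_LU=\bO(h^{r+n})$. Since $\mathrm{Re}\,\langle\A w,Hw\rangle\le0$, the
steady boundary modes of $\tilde P_h$ at $y$ are the nonzero elements of
$\ker_{\ell^2}\A(y)\cap\ker\Delta_L$. These spaces are independent of $\sigma$
and decrease with $L$. They are finite dimensional, by Lemma~\ref{l:range}
applied to $\A^*$. Their intersection contains only square summable
polynomials, so they are trivial for large $L$. By Lemmas \ref{l:erg},
\ref{l:range} and \ref{l:smooth}(a), an $L$ that works at $y$ also works near
$y$. Since $\T$ is compact, one $L$ works everywhere.
\end{proof}

\subsection{Gains beyond the worst case}
Consider first a second order system in the setting of \S\ref{s:exact}, with
variable coefficients and Neumann or traction conditions. Thus $b_1$ is
invertible and $b_0$ has no rows. Suppose that the scheme is conservative, in
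the sense that $\A^*Hv=0$ for constant sequences $v$. By \eqref{green}, the
profile $\tau^r$ of $T$ satisfies
$\langle\tau^r,Hv\rangle=\langle a_1\gamma_1^r,v\rangle$. Therefore
\begin{equation}\label{sum}
\rho\ge r+2\quad\text{if }\ \sum_j(H\tau^r)_j\equiv0,\qquad
\rho=r+1\quad\text{otherwise.}
\end{equation}
This is the general form of the column space condition found in \cite{WK}.

For constant coefficients, the quadrature property of $H$ gives more. Let $d=1$,
$P=A_0\partial_x^n$, $B_l=b_l\partial_x^l$ and $P_h=h^{-n}\A$. Let
$F_h=F+\sum_lh^{l-n}\Gamma_lg_l$, where the penalty coefficients $\Gamma_l$ are
fixed and supported in $j<J$. Assume that the interior stencil has order $q$,
and that the closure is exact for polynomials of degree less than $r+n$, where
$r\ge0$.

\begin{corollary}\label{c:sbp}
Suppose that this scheme satisfies the assumptions of \S\ref{s:exact} and is
dual consistent, and that $(V,H\Phi)_h=(V,\Phi)+\bO(h^q)$ for all
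$V,\Phi\in C_0^\infty$. Then the total error is $\bO(h^{\min(q,\,r+n+1/2)})$. If
$q>r+n+1/2$ and the profile of $T$ is not identically zero, this rate is exact.
\end{corollary}
\begin{proof}
By Theorem~\ref{t:exact} and \eqref{ceiling}, it is enough to show that
$r_w\ge\min(q,r+n+1)$. The conditions that define $\D^*$ restrict each
derivative $\Phi^{(l)}(0)$, $l<n$, separately. So every $\Phi\in\D^*$ is a sum
of terms $x^l\chi v\in\D^*$ with $l<n$, and of a remainder that is $\bO(x^n)$.
The remainder contributes $\bO(h^{r+n+1})$ to $(T,H\Phi)_h$.

Let $\Phi=x^l\chi v\in\D^*$. Near the boundary, $P^*\Phi=0$ and
$P_h^*H\Phi=h^{l-n}\A^*H(j^lv)$. Dual consistency forces the last expression to
vanish. Hence $P_h^*H\Phi=HP^*\Phi+\bO(h^q)$ in all rows.

Let $V\in\D$ be $\chi$ times the difference between $U$ and its Taylor
polynomial of degree $n-1$ at $x=0$. The closure is exact for that polynomial,
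so $T=PV-P_hV+\bO(h^q)$. Consequently
\[
(T,H\Phi)_h=(PV,H\Phi)_h-(V,HP^*\Phi)_h+\bO(h^q)
=(PV,\Phi)-(V,P^*\Phi)+\bO(h^q),
\]
and the right hand side is $\bO(h^q)$.
\end{proof}

The diagonal norm of a first derivative SBP operator of interior order $2p$ is a
quadrature of order $2p$ \cite{HZ13}. Symmetric schemes for the beam equation
that use such a norm and meet the hypotheses thus converge at the rate
$\min(2p,r+9/2)$. This holds for all three boundary conditions in
Table~\ref{tab:gain}, although the worst case gains are only $3$, $2$ and $1$.

\subsection{Comparison with numerical experiments}
We compare the theory with the computations for the wave equation in \cite{WK},
where $r=p$ and $q=2p$. The second derivative there is $H^{-1}(-A+BS)$, and the
Dirichlet scheme is energy stable when its penalty parameter satisfies
$\tau\ge\tau_{2p}$.

For $\tau>\tau_{2p}$, the energy identity in \cite[\S2.1]{WK} shows that a
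steady boundary mode is a null vector of $A$. For the Neumann scheme this is
immediate. For $2p\le6$, the ranks of the boundary systems computed in \cite{WK}
exclude such a vector. Corollary~\ref{c:sbp} then gives the rate
$\min(2p,p+5/2)$. For an individual operator, this value can also be obtained
from its boundary system, as is done for $p=3$ in the journal version of
\cite{WK}.

For $\tau=\tau_{2p}$ and $2p\le6$, the boundary system is singular at the
origin, so $\A$ has a null vector $w\in X_0$. Apply \eqref{green} to $\psi=Hw$
and to the sequence $j$, which $\A$ annihilates. It follows that $w\in\Sq$, so
$w$ is a steady boundary mode. For $p=1$ it is $(2,-1,0,0,\dots)$. Finally, the
perturbed Neumann scheme of \cite{WK} is designed to violate the column space
condition, and \eqref{sum} predicts the rate $p+1$. The results are collected in
Table~\ref{tab:num}.

\begin{table}[ht]
\centering
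\begin{tabular}{llccc}
\toprule
Scheme & Predicted rate & $p=1$ & $p=2$ & $p=3$\\ \midrule
Dirichlet, $\tau=\tau_{2p}$ & $p+1/2$ (worst case) & 1.50 & 2.50 & 3.49\\
Dirichlet, $\tau=1.2\tau_{2p}$ & $\min(2p,p+5/2)$ & 2.00 & 3.97 & 5.56\\
Neumann & $\min(2p,p+5/2)$ & -- & 4.04 & 5.14, 6.18\\
Neumann, perturbed & $p+1$ & -- & 2.96 & 3.96\\ \bottomrule
\end{tabular}
\caption{L$_2$ rates reported in \cite{WK} for the last refinement. The last two
refinements are shown where the reported rate fluctuates.}
\label{tab:num}
\end{table}

\section{Conclusion}\label{s:concl}
For the standard interior stencils, the gain of a stable scheme at a
noncharacteristic boundary is governed by a stationary problem on a half line.
This is true for equations of any order, in any dimension and with variable
coefficients. The loss of accuracy found in \cite{WK} at the limiting penalty is
caused by a steady boundary mode. Without such modes one order is always gained,
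and $n-m$ orders if there are no parasitic waves. An energy stable scheme can be
freed from them by a local modification.

When $m>0$, a gain of $n$ orders requires cancellation in the truncation error.
For dual consistent schemes this cancellation is measured exactly by the weak
order, and the gain can reach $n+1/2$, but no more.

The analysis concerns smooth solutions, the L$_2$ norm, and boundaries aligned
with the grid. It does not cover corners or characteristic boundaries. It also
leaves open the case of variable coefficients in which steady boundary modes
occur only on a nowhere dense part of the boundary.

\begin{thebibliography}{99}
\bibitem{Beyn} W.-J. Beyn, The exact order of convergence for finite difference
approximations to ordinary boundary value problems, \emph{Math. Comp.} 33
(1979), 1213--1228.
\bibitem{BC} B. Boutin and J.-F. Coulombel, Stability of finite difference
schemes for hyperbolic initial boundary value problems: numerical boundary
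layers, arXiv:1502.02634.
\bibitem{BNSTC} B. Boutin, T. H. T. Nguyen, A. Sylla, S. Tran-Tien and
J.-F. Coulombel, High order numerical schemes for transport equations on bounded
domains, arXiv:1912.03097.
\bibitem{CG} C. Chainais-Hillairet and E. Grenier, Numerical boundary layers for
hyperbolic systems in 1-D, \emph{M2AN Math. Model. Numer. Anal.} 35 (2001),
91--106.
\bibitem{G75} B. Gustafsson, The convergence rate for difference approximations
to mixed initial boundary value problems, \emph{Math. Comp.} 29 (1975),
396--406.
\bibitem{G81} B. Gustafsson, The convergence rate for difference approximations
to general mixed initial-boundary value problems, \emph{SIAM J. Numer. Anal.} 18
(1981), 179--190.
\bibitem{HZ11} J. E. Hicken and D. W. Zingg, Superconvergent functional
estimates from summation-by-parts finite-difference discretizations,
\emph{SIAM J. Sci. Comput.} 33 (2011), 893--922.
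\bibitem{HZ13} J. E. Hicken and D. W. Zingg, Summation-by-parts operators and
high-order quadrature, \emph{J. Comput. Appl. Math.} 237 (2013), 111--125.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value
Problems and Applications I}, Springer, 1972.
\bibitem{MN} K. Mattsson and J. Nordstr\"om, Summation by parts operators for
finite difference approximations of second derivatives, \emph{J. Comput. Phys.}
199 (2004), 503--540.
\bibitem{NKG} A. Nissen, G. Kreiss and M. Gerritsen, Stability at nonconforming
grid interfaces for a high order discretization of the Schr\"odinger equation,
\emph{J. Sci. Comput.} 53 (2012), 528--551.
\bibitem{SN06} M. Sv\"ard and J. Nordstr\"om, On the order of accuracy for
difference approximations of initial-boundary value problems,
\emph{J. Comput. Phys.} 218 (2006), 333--352.
\bibitem{SN14} M. Sv\"ard and J. Nordstr\"om, Review of summation-by-parts
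schemes for initial-boundary-value problems, \emph{J. Comput. Phys.} 268 (2014),
17--38.
\bibitem{SN19} M. Sv\"ard and J. Nordstr\"om, On the convergence rates of
energy-stable finite-difference schemes, \emph{J. Comput. Phys.} 397 (2019),
108819.
\bibitem{SN21} M. Sv\"ard and J. Nordstr\"om, Convergence of energy stable
finite-difference schemes with interfaces, \emph{J. Comput. Phys.} 429 (2021),
110020.
\bibitem{WK} S. Wang and G. Kreiss, Convergence of summation-by-parts finite
difference methods for the wave equation, arXiv:1503.08926; journal version in
\emph{J. Sci. Comput.} 71 (2017), 219--245. Section numbers and data refer to
the arXiv version.
\bibitem{WNK} S. Wang, A. Nissen and G. Kreiss, Convergence of finite difference
methods for the wave equation in two space dimensions, \emph{Math. Comp.} 87
(2018), 2737--2763.
\bibitem{Yosida} K. Yosida, \emph{Functional Analysis}, 6th ed., Springer, 1980.
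\end{thebibliography}
\end{document}
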